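\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbf R}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathcal E}}
\newcommand\I{{\mathcal I}}
\newcommand\Hs{{\mathcal H^s}}
\newcommand\T{{\mathcal T}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\div{\operatorname{div}}
\newcommand\low{{\operatorname{low}}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Global well-posedness of Maxwell-Klein-Gordon]{Global well-posedness of the Maxwell-Klein-Gordon equation in $H^s$ for $s>3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Maxwell-Klein-Gordon system on $\R^{1+3}$ in the Coulomb gauge is globally well-posed for large data in $H^s_x$ whenever $s>3/4$, with polynomial bounds in time. The previous thresholds were $\sqrt3/2$, due to Keel-Roy-Tao, and $5/6$, due to Gavrus. As in those works we control a modified Hamiltonian. The new point is that its increments over successive unit time intervals exhibit square root cancellation. This comes from the null structure together with the dispersion of the Maxwell field, and it requires no long-time control of the scalar field beyond the Hamiltonian itself.
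\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The (MKG-CG) system}

We study a complex scalar field $\phi$ on $\R^{1+3}$, coupled to a real electromagnetic potential with temporal part $A_0$ and spatial part $A$. Put
\begin{gather*}
D_0:=\partial_t+iA_0,\qquad D:=\nabla+iA,\\
\pi:=D_0\phi,\qquad E:=\partial_tA-\nabla A_0,\qquad J:=\Im(\phi\overline{D\phi}),
\end{gather*}
and let $\P$ be the Leray projection onto divergence-free fields. In the Coulomb gauge, the massless Maxwell-Klein-Gordon equations read
\begin{equation}\tag{MKG-CG}
\begin{gathered}
D_0\pi=D\cdot D\phi,\qquad \partial_t^2A-\Delta A=\P J,\qquad \div A=0,\\
\Delta A_0=-\Im(\phi\overline\pi),\qquad \partial_t\nabla A_0=-(1-\P)J,
\end{gathered}
\end{equation}
with $A_0$ vanishing at infinity. We write $\Phi:=(A_0,A,\phi)$ and $\Phi[t]:=(\Phi(t),\partial_t\Phi(t))$. Initial data $\Phi[0]$ are \emph{compatible} if $A(0)$ and $\partial_tA(0)$ are divergence-free and the two equations for $A_0$ hold at $t=0$. Following \cite{krt}, we measure data in the norm
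$$\|\Phi[t]\|_{[H^s]}:=\|\nabla_{t,x}\Phi(t)\|_{H^{s-1}_x}+\|(A,\phi)(t)\|_{H^s_x}.$$
The flow conserves the Hamiltonian
$$\frac12\int_{\R^3}|E|^2+|\nabla A|^2+|\pi|^2+|D\phi|^2\ dx,$$
which lies at the level $s=1$. It also commutes with the scaling
\begin{equation}\label{scaling}
\Phi^{(\lambda)}(t,x):=\lambda^{-1}\Phi(t/\lambda,x/\lambda),
\end{equation}
for which the critical exponent is $s=1/2$.

\subsection{Prior results}

Global existence of smooth solutions goes back to Eardley and Moncrief \cite{em}. Klainerman and Machedon reached the energy class.

\begin{theorem}[\cite{km}]\label{km-thm}
For $s\geq1$, every compatible $\Phi[0]\in[H^s]$ launches a global solution of (MKG-CG) with $\Phi[\cdot]\in C(\R;[H^s])$. The solution retains any higher Sobolev regularity of the data.
\end{theorem}

Below the energy class, Keel, Roy and Tao \cite{krt} proved global well-posedness for $s>\sqrt3/2$ by the I-method (see \cite{ckstt}), and suggested $s>3/4$ as a target. Gavrus \cite{gavrus}, in an appendix to his work on the Yang-Mills equation, lowered the threshold to $5/6$ by means of a gauge-invariant modified energy. To our knowledge this is the best previous result.

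Local well-posedness for $s>3/4$ is due to Cuccagna \cite{cuccagna} for small data. Pecher \cite{pecher} treated large data, in the presence of a mass term. Machedon and Sterbenz \cite{ms} obtained local well-posedness for small data and all $s>1/2$, using a cancellation between the elliptic and hyperbolic parts of the system.

\subsection{Main result}

We show that solutions are global throughout the range $s>3/4$.

\begin{theorem}\label{main}
Let $3/4<s<1$. Every compatible $\Phi[0]\in[H^s]$ launches a global solution of (MKG-CG) with $\Phi[\cdot]\in C(\R;[H^s])$, which is the unique limit of smooth solutions. For each $T>0$ the solution map into $C([-T,T];[H^s])$ is Lipschitz on bounded sets, and
\begin{equation}\label{poly}
\sup_{|t|\leq T}\|\Phi[t]\|_{[H^s]}\leq C(s,\|\Phi[0]\|_{[H^s]})\langle T\rangle^{C(s)}.
\end{equation}
\end{theorem}

In the I-method one smooths the solution at frequencies above a large parameter $N$. After rescaling, the resulting modified Hamiltonian must be controlled for a time somewhat longer than $N^{(2-2s)/(2s-1)}$. Its increment over an interval of roughly unit length is bounded by $N^{-(s-1/2)+}$ in \cite{krt} and by $N^{-1/2+}$ in \cite{gavrus}. Adding these bounds gives the two thresholds above. We do not improve the bound on a unit interval. We show instead that the total increment up to time $T\leq N$ is
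$$O(\langle T\rangle^{1/2}N^{-1/2+}).$$

Here is the mechanism. The leading term in the increment is the work done by the Maxwell field on a modified current. Because of the null structure, this current can be paired with an $L^2_tL^\infty_x$ type norm of the field. For a free wave, such norms are square summable over unit intervals up to a logarithm. So the radiation emitted by the modified current in time $T$ grows only like $T^{1/2}$. The same estimate for the true current shows that the profile $e^{-it|\nabla|}(\partial_t+i|\nabla|)A$ is H\"older continuous of order $1/2$, at time scales above $1$. The work is therefore a Stieltjes sum of one $C^{1/2}$ path against another. This is the borderline case of Young's theorem \cite{young}, and it costs one more logarithm. What remains is local in time, at least quartic, and of size $N^{-1+}$ on each unit interval.

Several ingredients come from earlier work. That high frequencies evolve almost linearly over long intervals was exploited for the cubic wave equation by Roy \cite{roy} and Dodson \cite{dodson}. The Strichartz estimate on small frequency cubes is due to Klainerman and Tataru \cite{kt}. Substituting the Maxwell equation into the interaction, and estimating the result in $L^1_tL^\infty_x$, is a device from \cite{ms} and \cite{kst}. Finally, our modified Hamiltonian keeps the unsmoothed connection in its covariant derivative. This moves a derivative from high to low frequency, as the invariant energy of \cite{gavrus} does.

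\begin{remark}
One would like to have Theorem \ref{main} for all $s>1/2$. We do not prove this, and the range $1/2<s\leq3/4$ remains open. The exponent $3/4$ enters our proof twice. First, we estimate the elliptic and hyperbolic interactions separately, and so do not see the cancellation of \cite{ms}. Second, for the fields at unit frequency we use only fixed-time bounds, and these give an increment of $N^{-1}$ per unit time. Improving on that would seem to require a flux or interaction Morawetz estimate, like the one used by Su and Zhao \cite{sz} for the cubic Schr\"odinger equation.
\end{remark}

\subsection{Organisation of the paper}

Sections \ref{notation-sec} and \ref{fixed-sec} contain notation and fixed-time estimates. In Section \ref{global-sec} we deduce Theorem \ref{main} from a local Lipschitz bound and an almost conservation law. Sections \ref{function-sec}--\ref{local-sec} develop the local theory. We differentiate the modified Hamiltonian in Section \ref{diff-sec}, and dispose of the terms without null structure in Sections \ref{cubic-sec} and \ref{coulomb-sec}. The square root cancellation is proved in Section \ref{null-sec}.

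\section{Notation}\label{notation-sec}

Fix $3/4<s<1$ and a sufficiently small $\eps=\eps(s)>0$. We write $a\pm$ for $a\pm C\eps$, where $C>0$ is an absolute constant that may vary between occurrences. Implicit constants may depend on $s$, but never on $N$ or $T$. We abbreviate $\|\cdot\|_{L^p_x}$ to $\|\cdot\|_p$, and set $(f,g):=\int_{\R^3}f\cdot\overline g\,dx$ and $\langle f,g\rangle:=\Re(f,g)$.

The letters $H,K,L,M,N,\mu$ denote dyadic numbers $\geq1$. Let $1=\sum_KP_K$ be a Littlewood-Paley decomposition, with $P_1$ localised to $|\xi|\leq2$ and $P_K$ to $K/2\leq|\xi|\leq2K$ for $K\geq2$. We write $f_K:=P_Kf$ and $f_\low:=P_1f$. For $K\geq2$, a function \emph{has frequency $K$} if its spatial Fourier transform is supported in $K/4\leq|\xi|\leq4K$. We let $\tilde P_K$ be a smooth multiplier whose symbol is non-negative, is supported in this annulus, and equals $1$ on the support of $P_K$.

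An \emph{average} is an integral against a complex measure of total mass $O(1)$. Consider a multilinear expression in dyadic pieces at frequencies $K_j$. We say that its symbol $\sigma$ has \emph{size} $\beta$ if it obeys $|\partial^\alpha\sigma|\lesssim_\alpha\beta\prod_jK_j^{-|\alpha_j|}$ near the frequency supports. By Fourier inversion, the expression is then $\beta$ times an average of expressions with symbol $1$ and spatially translated inputs. All our norms are translation invariant, so we usually omit the translations.

Let $m_1$ be smooth, radial and non-increasing, equal to $1$ for $|\xi|\leq1$ and to $|\xi|^{s-1}$ for $|\xi|\geq2$. Let $I$ be the multiplier with symbol $m(\xi):=m_1(\xi/N)$. At frequency $K$ this symbol has size $c_K^{-1}$, where
$$c_K:=\max(1,K/N)^{1-s}.$$
Since $2(1-s)<1/2$, we have
\begin{equation}\label{sum}
\sum_{K\gtrsim H}K^{-1/2+}c_K^2\lesssim H^{-1/2+}c_H^2\lesssim H^{-\eps},\qquad
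\sum_{K\gtrsim N}K^{-1+}c_K^4\lesssim N^{-1+}.
\end{equation}
In a multilinear term with largest frequency $K$, there are at most a power of $\log2K$ choices for the other frequencies. We absorb this factor into $K^{0+}$ without comment.

\section{Fixed-time estimates}\label{fixed-sec}

It is convenient to use $\pi$ as an unknown in place of $\partial_t\phi$, since $A_0$ is then given by an explicit formula. Put $\Psi:=(\phi,A,\pi,\partial_tA)$. Let $\Hs$ be the subspace of $H^s\times H^s\times H^{s-1}\times H^{s-1}$ in which the second and fourth entries are real and divergence-free. We use the product estimate \cite[Lemma 2.1]{krt}
\begin{equation}\label{mult}
\|fg\|_{\dot H^{-1}}\lesssim\|f\|_{H^s}\|g\|_{H^{s-1}}\qquad(3/4<s<1).
\end{equation}

\begin{lemma}[Change of unknowns]\label{change}
The map $\Phi[t]\mapsto\Psi(t)$ is a bijection from the compatible data in $[H^s]$ onto $\Hs$. Both it and its inverse are finite sums of bounded multilinear maps. Moreover $\|\nabla A_0\|_2\lesssim\|\Psi\|_\Hs^2$.
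\end{lemma}

\begin{proof}
If $\nabla A_0\in H^{s-1}$ then $A_0\in L^6+H^s$. Since $H^s\subset L^3\cap L^4$, we get $A_0\phi\in L^2$, and so $\pi\in H^{s-1}$. Conversely, let $\Psi\in\Hs$. By \eqref{mult} and the embeddings $H^s\subset L^{18/5}$ and $L^{6/5}\subset\dot H^{-1}$, both $\Im(\phi\overline\pi)$ and $J$ lie in $\dot H^{-1}$. The last two equations of (MKG-CG) then define $\nabla A_0,\partial_tA_0\in L^2$, and $\partial_t\phi=\pi-iA_0\phi\in H^{s-1}$.
\end{proof}

We call a solution \emph{smooth} if $\Psi\in C(\R;\mathcal H^k)$ for every $k$. By Theorem \ref{km-thm}, the data of smooth solutions are dense in $\Hs$. For such a solution put $\psi:=I\phi$, and define the \emph{modified Hamiltonian}
$$\E:=\frac12\left(\|IE\|_2^2+\|\nabla IA\|_2^2+\|I\pi\|_2^2+\|D\psi\|_2^2\right).$$
Here $D=\nabla+iA$ contains the full potential $A$. We also introduce, for $K\geq2$, the half-waves
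$$u_K^\pm:=\pi_K\pm i|\nabla|\phi_K,\qquad a_K^\pm:=\partial_tA_K\pm i|\nabla|A_K,$$
and the two fixed-time norms
\begin{align*}
\|\Psi\|_\low&:=\|(\phi,A)_\low\|_6+\|\nabla\phi_\low\|_3+\|(\pi,\partial_tA,\nabla A_0)_\low\|_2,\\
\|\Psi\|_*&:=\Big(\sum_{K\geq2}\sum_\pm c_K^{-2}\|(u_K^\pm,a_K^\pm)\|_2^2\Big)^{1/2}.
\end{align*}

\begin{lemma}[Coercivity]\label{coercive}
If $N\geq2$ and $\E\leq1$, then $\|\Psi\|_\low+\|\Psi\|_*\lesssim\E^{1/2}$.
\end{lemma}

\begin{proof}
By orthogonality, $\|IE\|_2^2=\|I\partial_tA\|_2^2+\|\nabla IA_0\|_2^2$. With Sobolev embedding this gives all the claimed bounds on $A$, $\partial_tA$, $A_0$ and $\pi$. It also places $A$ in $L^6+L^3$ with norm $O(\E^{1/2})$, since $\|A_K\|_3\lesssim K^{-1/2}c_K\E^{1/2}$ for $K\geq2$.

The diamagnetic inequality $|\nabla|\psi||\leq|D\psi|$ gives $\|\psi\|_6\lesssim\E^{1/2}$. Hence $\nabla\psi=D\psi-iA\psi$ is $O(\E^{1/2})$ in $L^2+L^3$. By Bernstein's inequality we obtain the bounds on $\phi_\low=\psi_\low$. Finally,
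$$\Delta\psi=\div D\psi-iA\cdot\nabla\psi,$$
and the last term lies in $L^{6/5}+L^{3/2}+L^2\subset H^{-1}$. So $\|\Delta\psi\|_{H^{-1}}\lesssim\E^{1/2}$, which controls the pieces $\phi_K$ with $K\geq2$.
\end{proof}

\section{Global well-posedness: preliminary reduction}\label{global-sec}

Theorem \ref{main} rests on two statements. The first is essentially contained in \cite{cuccagna} and \cite{pecher}. We prove it in Section \ref{local-sec}, since it follows from estimates that we need anyway.

\begin{theorem}[Local Lipschitz bound]\label{lwp}
For every $R_0$ there is a $\delta>0$ such that any two smooth solutions whose data have $\Hs$ norm at most $R_0$ obey
$$\sup_{|t|\leq\delta}\|\Psi(t)-\Psi'(t)\|_\Hs\lesssim\|\Psi(0)-\Psi'(0)\|_\Hs.$$
\end{theorem}

\begin{proposition}[Almost conservation law]\label{acl}
There is an $\eta=\eta(s)\in(0,1/2)$ with the following property. Let $N\gg1$ and $0<T\leq N$, and suppose that a smooth solution obeys $\E\leq2\eta^2$ on $[0,T]$. Then
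\begin{align}
|\E(T)-\E(0)|&\lesssim\langle T\rangle^{1/2}N^{-1/2+},\label{acl-1}\\
\|\psi(T)\|_2&\leq\|\psi(0)\|_2+O(\langle T\rangle).\label{acl-2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{poly} for smooth solutions. By time reversal we consider only positive times, and we may take $T\geq1$. In this proof, constants may depend on $\|\Phi[0]\|_{[H^s]}$.

Rescale by \eqref{scaling} with $\lambda\geq1$. Each of the fields $g=E,\nabla A,\pi,\nabla\phi$ becomes $g^{(\lambda)}=\lambda^{-2}g(\cdot/\lambda)$. Since $m(\xi/\lambda)\lesssim(N\lambda/\langle\xi\rangle)^{1-s}$, we have
$$\|Ig^{(\lambda)}\|_2^2\lesssim\lambda^{1-2s}N^{2-2s}\|g\|_{H^{s-1}}^2.$$
Also $\|A\psi\|_2\lesssim\|A\|_3\|\nabla\psi\|_2$, and $\|A\|_3$ is scale invariant. So the rescaled solution has $\E(0)\leq\eta^2$ if
$$\lambda:=C_1N^{\frac{2-2s}{2s-1}}$$
with $C_1$ large enough.

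By \eqref{acl-1} and continuity, $\E\leq2\eta^2$ on $[0,cN^{1-}]$ for some $c>0$. Because $s>3/4$, the exponent $\frac{2-2s}{2s-1}$ is less than $1$. We can therefore choose $N$, and hence $\lambda$, of size $O(T^{C(s)})$ so that $\lambda T\leq cN^{1-}$.

On $[0,\lambda T]$, Lemma \ref{coercive} and the inequality $c_K\leq K^{1-s}$ bound everything in the $\Hs$ norm of the rescaled solution except $\|(\phi,A)_\low\|_2$. That quantity is initially $O(\lambda^{1/2})$. It remains $O(\lambda T)$, by \eqref{acl-2} and the bound on $\partial_tA_\low$. Undoing the scaling costs at most $\lambda^{1/2}$, and Lemma \ref{change} gives \eqref{poly}.

Given \eqref{poly}, we can iterate Theorem \ref{lwp} across $[-T,T]$. Thus the solution map on smooth data is Lipschitz on bounded subsets of $\Hs$, and it extends uniquely to $\Hs$. By \eqref{mult}, its dual form, and Sobolev embedding, every nonlinear term in (MKG-CG) is a continuous map from $\Hs$ to distributions. So the limits are solutions. Lemma \ref{change} translates these statements back to $[H^s]$.
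\end{proof}

\section{Function spaces}\label{function-sec}

Let $\tilde f(\tau,\xi)$ denote the spacetime Fourier transform, and put
$$\|f\|_{X^\beta_\pm}:=\|\langle\tau\mp|\xi|\rangle^\beta\tilde f\|_{L^2_{\tau,\xi}},\qquad b:=\tfrac12+\eps,\qquad b':=\tfrac12-2\eps.$$
The weight $\langle\tau\mp|\xi|\rangle$ is the \emph{modulation}. Each function below comes with a sign, which is reversed by conjugation. Our multilinear estimates hold for all choices of signs, so we simply write $X^\beta$.

We write $X^\beta(\I)$ for the space of restrictions to a time interval $\I$. When we apply a global estimate on $\I$, we use extensions of nearly minimal norm. These may be chosen to have the same frequency as the given function, and to be divergence-free if it is.

We recall some standard facts \cite[\S2.6]{tao}. We have $X^b\subset C^0_tL^2_x$. Smooth compactly supported time cutoffs are bounded on every $X^\beta$, and indicator functions of time intervals are bounded on $X^{b'}$. If $t_0\in\I$, $|\I|\leq2$ and $(\partial_t\mp i|\nabla|)f=G$, then
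\begin{equation}\label{linear}
\begin{split}
\|f\|_{X^b(\I)}&\lesssim\|f(t_0)\|_2+|\I|^\eps\|G\|_{X^{-b'}(\I)},\\
\|f\|_{X^1(\I)}&\lesssim\|f(t_0)\|_2+\|G\|_{L^2_{t,x}(\I)}.
\end{split}
\end{equation}

Let $\{P_Q\}$ be a smooth partition of unity in frequency, adapted to a tiling of $\R^3$ by cubes $Q$ of side $\mu$. Define
$$\|f\|_{Z_\mu}:=\Big(\sum_Q\|P_Qf\|_\infty^2\Big)^{1/2}.$$
If $f$ is supported at frequencies $O(\mu)$, this norm is comparable to $\|f\|_\infty$. If an interaction involves a frequency $O(\mu)$, then its other two frequencies lie in cubes that determine each other up to $O(1)$ choices. Hence Cauchy-Schwarz gives
\begin{equation}\label{z1}
\Big|\int_{\R^3}fgh\,dx\Big|\lesssim\|f\|_{Z_\mu}\|g\|_2\|h\|_2
\end{equation}
whenever one of $f,g,h$ is supported at frequencies $O(\mu)$. For the same reason,
\begin{equation}\label{z2}
\|P_M(fg)\|_\infty+\|\tilde P_M(fg)\|_\infty\lesssim\|f\|_{Z_M}\|g\|_{Z_M}.
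\end{equation}

The following is the endpoint form of the estimate in \cite{kt}.

\begin{lemma}[Strichartz estimates on cubes]
Let $h(x)$ and $f(t,x)$ have frequency $K\geq2$, and let $\mu\leq K$. For every bounded interval $\I$,
\begin{align}
\|e^{\pm it|\nabla|}h\|_{L^2_t(\I;Z_\mu)}^2&\lesssim\mu K\log(2+\mu|\I|)\|h\|_2^2,\label{str1}\\
\|f\|_{L^2_t(\R;Z_\mu)}&\lesssim\mu^{1/2+}K^{1/2}\|f\|_{X^b}.\label{str2}
\end{align}
\end{lemma}

\begin{proof}
On the part of the annulus $|\xi|\sim K$ near a cube $Q$, the Hessian of $|\xi|$ has two eigenvalues comparable to $1/K$. By stationary phase, the kernel of $e^{\pm it|\nabla|}$ localised to this region is $O(\mu^3(1+|t|\mu^2/K)^{-1})$. The integral of this bound over $|t|\leq|\I|$ is $O(\mu K\log(2+\mu|\I|))$. The $TT^*$ argument and Schur's test now bound the $L^2_tL^\infty_x$ norm of each cube piece. Square summation in $Q$ gives \eqref{str1}.

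An $X^b$ function is an absolutely convergent superposition of free waves multiplied by factors $e^{i\lambda t}$. So \eqref{str2} holds on each unit interval. It then holds on $\R$, since $\sum_k\|\chi(\cdot-k)f\|_{X^b}^2\lesssim\|f\|_{X^b}^2$ for any bump function $\chi$.
\end{proof}

\section{Null form estimates}\label{bil-sec}

Let $f_0,f_1,f_2$ have frequencies $M,K_1,K_2\geq2$, with $f_0$ a divergence-free vector field. Put
$$K:=\max(M,K_1,K_2),\qquad\mu:=\min(M,K_1,K_2),$$
and define
$$\T(f_0,f_1,f_2):=\frac1{K_1K_2}\int_{\R^{1+3}}(f_0\cdot\nabla f_1)f_2\ dxdt.$$
This form vanishes unless $\max(K_1,K_2)\sim K$. Integration by parts moves the derivative from $f_1$ to $f_2$.

\begin{lemma}[Angular gain]\label{angle}
Suppose that all three functions have modulation $O(L)$, and let $\theta:=\min(1,L/\mu)^{1/2}$. Then any three interacting frequencies $\xi_0+\xi_1+\xi_2=0$ span lines at mutual angles $O(\theta)$. Moreover, for every permutation $(i,j,k)$ of $(0,1,2)$,
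\begin{equation}\label{angle-est}
|\T(f_0,f_1,f_2)|\lesssim\frac\theta K\int_\R\|f_i\|_{Z_\mu}\|f_j\|_2\|f_k\|_2\ dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_1\leq r_2\leq r_3$ be the lengths of the three frequencies, and let $\alpha$ be the angle between the two shortest. The time frequencies sum to zero, so some signed sum of the $r_j$ is $O(L)$. Every signed sum has absolute value at least
$$r_1+r_2-r_3=\frac{2r_1r_2(1-\cos\alpha)}{r_1+r_2+r_3}\gtrsim\mu\alpha^2.$$
So $\alpha\lesssim\theta$. The longest frequency is minus the sum of the other two, and the first claim follows.

For \eqref{angle-est} we may assume $K_1\leq K_2$. Decompose each function smoothly into double cones of aperture $\theta$ about lines $\R\omega$, with $|\omega|=1$. By the first claim, each piece of $f_0$ interacts with only $O(1)$ pieces of $f_1$ and $f_2$. For the piece of $f_0$ about $\R\omega$, write
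$$f_0\cdot\nabla f_1=(\omega\cdot f_0)\,\partial_\omega f_1+f_0\cdot\nabla_{\omega^\perp}f_1.$$
Since $f_0$ is divergence-free,
$$\omega\cdot\hat f_0(\xi)=\big(\omega-|\xi|^{-2}(\omega\cdot\xi)\xi\big)\cdot\hat f_0(\xi),$$
and the vector in parentheses is $O(\theta)$ on the cone. Likewise the symbol of $\nabla_{\omega^\perp}$ is $O(\theta K_1)$ on the relevant pieces of $f_1$. Thus $\T$ is a sum over $\omega$ of $O(1)$ terms of the form
$$\frac\theta{K_2}\int(\Pi_0^\omega f_0)(\Pi_1^\omega f_1)(\Pi_2^\omega f_2)\ dxdt.$$
Here the symbol of $\Pi_l^\omega$ is a bump function adapted to a double cone of aperture $O(\theta)$ within the appropriate annulus. These operators have uniformly integrable kernels, so they are bounded on $Z_\mu$. They also obey $\sum_\omega\|\Pi_l^\omega f\|_2^2\lesssim\|f\|_2^2$. Apply \eqref{z1} for each $\omega$, and then Cauchy-Schwarz in $\omega$ to the two $L^2_x$ factors.
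\end{proof}

\begin{proposition}[Trilinear estimates]\label{tri}
For every permutation $(i,j,k)$ of $(0,1,2)$,
\begin{equation}\label{t1}
|\T(f_0,f_1,f_2)|\lesssim K^{-1/2+}\|f_i\|_{X^{b'}}\|f_j\|_{X^b}\|f_k\|_{X^b}.
\end{equation}
If $M\ll K$, then
\begin{equation}\label{t2}
|\T(f_0,f_1,f_2)|\lesssim K^{-1}M^{1/2+}\|f_0\|_{X^1}\|f_1\|_{X^b}\|f_2\|_{X^{b'}}.
\end{equation}
If $f_0$ has modulation $O(1)$, then
\begin{equation}\label{t3}
|\T(f_0,f_1,f_2)|\lesssim K^{-1}\mu^{-1/2}\|f_0\|_{L^2_tZ_\mu}\|f_1\|_{X^b}\|f_2\|_{X^b}.
\end{equation}
\end{proposition}

\begin{proof}
Split $\T$ according to the largest dyadic modulation $L$, and the factor which carries it. In each term, one factor has modulation $\sim L$ and the others are restricted to modulations $\lesssim L$. We apply \eqref{angle-est}.

For \eqref{t1}, place the factor of modulation $L$ in $L^2_{t,x}$, one other factor in $L^2_tZ_\mu$, and the third in $L^\infty_tL^2_x$. On modulations $\lesssim L$, the $X^b$ norm is at most $O(L^{b-b'})$ times the $X^{b'}$ norm. So whichever factor is measured in $X^{b'}$, we gain $L^{-b'}$. By \eqref{str2}, the constant is at most
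$$K^{-1}\mu^{1/2+}K^{1/2}\sum_L\min(1,L/\mu)^{1/2}L^{-b'}\lesssim K^{-1/2}\mu^{0+}.$$

For \eqref{t2} we have $\mu=M$, and we always place $f_0$ in $L^2_tZ_\mu$. This costs $M^{1+}$ in place of $\mu^{1/2+}K^{1/2}$. If $f_1$ or $f_2$ carries the modulation $L$, we argue as before. If $f_0$ carries it, then the $X^b$ norm of that piece is $O(L^{-b'}\|f_0\|_{X^1})$, and we place $f_1$ in $L^\infty_tL^2_x$ and $f_2$ in $L^2_{t,x}$. In either case, summing in $L$ gives $K^{-1}M^{1+}M^{-b'}$.

For \eqref{t3}, decompose only $f_1$ and $f_2$. Place the one of larger modulation in $L^2_{t,x}$ and the other in $L^\infty_tL^2_x$. Then use $\sum_L(L/\mu)^{1/2}L^{-b}\lesssim\mu^{-1/2}$.
\end{proof}

\section{Local estimates}\label{local-sec}

Fix $N\geq1$, a smooth solution, and an interval $\I\ni t_0$ of length at most $2$. All spacetime norms in this section are taken over $\I$. Put
$$x_K:=c_K^{-1}\sum_\pm\|(u_K^\pm,a_K^\pm)\|_{X^b(\I)},\qquad
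x:=\Big(\sum_{K\geq2}x_K^2\Big)^{1/2},\qquad R:=x+\sup_\I\|\Psi\|_\low.$$
All the expressions that we estimate are multilinear in the fields. Except in the statement of Proposition \ref{local}, we suppress the corresponding powers of $R$.

Let $f,f',f''$ stand for any of $\phi,A,\psi$, and let $g$ stand for any of $\pi,\nabla\phi,\nabla\psi$. Conjugates and translates are allowed. By \eqref{str2}, for $K\geq2$ and $\mu\leq K$ we have
\begin{equation}\label{fg}
\begin{gathered}
\|f_\low\|_{L^\infty_tL^6_x}+\|g_\low\|_{L^\infty_tL^3_x}\lesssim1,\\
\|(Kf_K,g_K)\|_{L^\infty_tL^2_x}\lesssim c_K,\qquad
\|(Kf_K,g_K)\|_{L^2_tZ_\mu}\lesssim\mu^{1/2+}K^{1/2}c_K.
\end{gathered}
\end{equation}
With Bernstein's inequality, these bounds give for all $K\geq1$
\begin{equation}\label{fg2}
\|(Kf_K,g_K)\|_{L^2_tL^\infty_x}\lesssim K^{1+}c_K,\qquad
\|(Kf_K,g_K)\|_{L^\infty_{t,x}}\lesssim K^{3/2}c_K.
\end{equation}

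\begin{lemma}[Product estimates]\label{prod}
Assume \eqref{fg}, and let $K$ denote the largest of the $K_j$. Then
\begin{align}
\|P_M(f_{K_1}g_{K_2})\|_{L^2_{t,x}}&\lesssim M^{1/2+}K^{-1/2}c_K^2,\label{p1}\\
\|P_M(fg)\|_{L^2_{t,x}}&\lesssim M^{0+}c_M^2,\label{p2}\\
\|f_{K_1}f'_{K_2}f''_{K_3}\|_{L^1_tL^2_x}&\lesssim K^{-1+}c_K^3,\label{p3}\\
\|P_M(ff'f'')\|_{L^2_{t,x}}&\lesssim M^{-1/2+}c_M^3.\label{p4}
\end{align}
Furthermore,
\begin{equation}\label{p5}
\|A_{0,M}\|_{L^2_{t,x}}\lesssim M^{-2+}c_M^2\quad(M\geq2),\qquad
\sum_{M\geq1}\|A_{0,M}\|_{L^2_tL^\infty_x}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
When $K=1$, all the products are handled by H\"older's inequality and the first line of \eqref{fg}. So let $K\geq2$.

For \eqref{p1} with $K\sim M$, place the factor of lower frequency in $L^2_tL^\infty_x$ and the other in $L^\infty_tL^2_x$. If $K\gg M$, then $K_1\sim K_2$, and we use \eqref{z1} with $f_{K_1}\in L^2_tZ_M$ and $g_{K_2}\in L^\infty_tL^2_x$. Summation by \eqref{sum} gives \eqref{p2}.

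Now let $K_1\leq K_2\leq K_3$. For \eqref{p3}, place the three factors in $L^2_tL^\infty_x$, $L^2_tL^\infty_x$ and $L^\infty_tL^2_x$. For \eqref{p4} with $K\sim M$, use $L^\infty_{t,x}$, $L^2_tL^\infty_x$ and $L^\infty_tL^2_x$. If $K\gg M$, then $K_2\sim K$, and the product is $O(K^{-2+}c_K^3)$ in $L^2_tL^1_x$. Bernstein's inequality costs $M^{3/2}$, and we sum in $K$.

The first part of \eqref{p5} follows from \eqref{p2} and the equation for $\Delta A_0$. The second follows from Bernstein's inequality and \eqref{sum}, using $\|A_{0,\low}\|_6\lesssim\|\nabla A_{0,\low}\|_2$ for $M=1$.
\end{proof}

The half-waves obey
\begin{equation}\label{half}
(\partial_t\mp i|\nabla|)a_H^\pm=P_H\P J,\qquad(\partial_t\mp i|\nabla|)u_H^\pm=P_HG^\pm,
\end{equation}
where
$$G^\pm:=2iA\cdot\nabla\phi-|A|^2\phi-iA_0\pi\pm|\nabla|(A_0\phi).$$

\begin{proposition}[Spacetime control]\label{local}
With constants independent of $N$,
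\begin{align}
\|(u_H^\pm,a_H^\pm)\|_{X^1(\I)}&\lesssim(R+R^3)H^{0+}c_H^2\qquad(H\geq2),\label{x1}\\
x&\lesssim\|\Psi(t_0)\|_*+|\I|^\eps(R^2+R^4).\label{xb}
\end{align}
\end{proposition}

\begin{proof}
Put $\kappa_H:=c_H(H^{-\eps}+\sum_{K\sim H}x_K)$. We first claim that the cubic terms in \eqref{half} and the terms containing $A_0$ are $O(\kappa_H)$ in $L^2_{t,x}$. For the cubic terms this follows from \eqref{p4} and \eqref{sum}.

Consider the contribution of $A_{0,M}$. If $M=1$ or $M\ll H$, then the other factor has frequency $\sim H$, and we use \eqref{p5} together with its $L^\infty_tL^2_x$ norm. The only exception occurs when both factors are low. In that case $H\sim1$, and both $A_{0,\low}\pi_\low$ and $\nabla(A_{0,\low}\phi_\low)$ are bounded in $L^2_x$. In the remaining case $M\geq2$ and $M\gtrsim H$, we place $A_{0,M}$ in $L^2_{t,x}$. If $M\sim H$, we place the other factor in $L^\infty_{t,x}$. If $M\gg H$, we place it in $L^\infty_tL^2_x$ and apply Bernstein's inequality. Either way the contribution is $O(H^{3/2}M^{-2+}c_M^3)$, and the sum over $M$ is $O(H^{-1/2+}c_H^3)=O(\kappa_H)$.

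This proves the claim. Together with \eqref{p2} and \eqref{linear}, it gives \eqref{x1}.

For \eqref{xb}, it now suffices to bound $P_H(A\cdot\nabla\phi)$ and $P_H\P(\phi\nabla\overline\phi)$ by $\kappa_H$ in $X^{-b'}$. The terms with a low factor are $O(\kappa_H)$ in $L^2_{t,x}$, by H\"older's inequality and \eqref{fg}. For the other terms, write $\phi_K$ and $A_K$ as $K^{-1}$ times averages of half-waves. Then test against a function $h$ of frequency $H$ with $\|h\|_{X^{b'}}\leq1$.

The term $\P(\phi_{K_1}\nabla\overline{\phi_{K_2}})$ produces forms $\T(\P h,\overline{u_{K_2}^\pm},u_{K_1}^\pm)$. By \eqref{t1} these are $O(K^{-1/2+}c_K^2)$, where $K\gtrsim H$ is the largest frequency. Their sum is $O(H^{-\eps})$.

The term $A_M\cdot\nabla\phi_{K_1}$ produces forms $\frac HM\T(a_M^\pm,u_{K_1}^\pm,h)$. If $M\gtrsim H$, we use \eqref{t1} in the same way. If $M\ll H$, then $K_1\sim H$, and \eqref{t2} with \eqref{x1} gives the bound $M^{-1/2+}c_M^2c_Hx_{K_1}$. This sums in $M$ by \eqref{sum}.

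Finally, $c_H^{-1}\kappa_H$ is square summable, and all the terms above have degree between two and four. So \eqref{xb} follows from \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Take $N=1$, and let $y(\Psi):=x+\sup_\I\|\Psi_\low\|_2$. This norm controls $\sup_\I\|\Psi\|_\Hs$. By Bernstein's inequality and Lemma \ref{change}, $R\lesssim y+y^2$.

The time derivative of $\Psi_\low$ is a bounded linear function of $\Psi_\low$, plus the low frequency parts of $A_0\phi$, $A_0\pi$, $A\cdot\nabla\phi$, $|A|^2\phi$ and $\P J$. The first of these is bounded in $L^2_{t,x}$ by $\|A_0\|_{L^2_tL^\infty_x}\|\phi\|_{L^\infty_tL^2_x}$. For the others, the $L^2_{t,x}$ bounds above remain valid when $H=1$. With \eqref{xb} we get
$$y\lesssim\|\Psi(t_0)\|_\Hs+|\I|^\eps(y+y^8).$$
A continuity argument gives $y\lesssim R_0$ on $\I=[-\delta,\delta]$, for some $\delta=\delta(R_0)$.

Each estimate that we used, including \eqref{x1} and the bounds on $A_0$, controls a multilinear expression by a product of norms of its inputs. We may therefore apply the same estimates to the equation for $\Psi-\Psi'$, with the difference in one slot of each term. This gives
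$$y(\Psi-\Psi')\lesssim\|\Psi(0)-\Psi'(0)\|_\Hs+\delta^\eps(1+R_0)^7y(\Psi-\Psi').$$
The claim follows after shrinking $\delta$.
\end{proof}

From now on we work under the hypotheses of Proposition \ref{acl}. Let $\I\subset[0,T]$ have length at most $2$. Lemma \ref{coercive} and \eqref{xb} give $R\lesssim\eta+R^2+R^4$. We fix $\eta$ so small that a continuity argument in the length of $\I$ yields $R\leq1$. Then \eqref{fg} and Lemma \ref{prod} hold on every such $\I$, and
\begin{equation}\label{waves}
\|(u_K^\pm,a_K^\pm)\|_{X^b(\I)}\lesssim c_K,\qquad
\|(u_K^\pm,a_K^\pm)\|_{X^1(\I)}\lesssim K^{0+}c_K^2.
\end{equation}

\section{Differentiating the Hamiltonian}\label{diff-sec}

\begin{lemma}[Energy identity]\label{identity}
Let $S:=I^2\Im(\phi\overline{\nabla\phi})-\Im(\psi\overline{\nabla\psi})$. Then $\frac d{dt}\E=\mathcal N+\mathcal C+\mathcal Q$, where
\begin{align*}
\mathcal N&:=\langle\partial_tA,S\rangle+\langle I\pi,2i[I,A\cdot\nabla]\phi\rangle,\\
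\mathcal C&:=-\langle\nabla A_0,S\rangle-\langle I\pi,i[I,A_0]\pi\rangle+\langle\Delta\psi,i[I,A_0]\phi\rangle,\\
\mathcal Q&:=-\langle E,I^2(A|\phi|^2)-A|\psi|^2\rangle-\langle I\pi,[I,|A|^2]\phi\rangle\\
&\qquad+\langle2iA\cdot\nabla\psi-|A|^2\psi,i[I,A_0]\phi\rangle.
\end{align*}
\end{lemma}

\begin{proof}
Write $D^2:=D\cdot D=\Delta+2iA\cdot\nabla-|A|^2$. Applying $I$ to the equations gives
\begin{equation}\label{psi-eq}
D_0\psi=I\pi-i[I,A_0]\phi,\qquad D_0I\pi=D^2\psi+[I,D^2]\phi-i[I,A_0]\pi.
\end{equation}
We also have $\partial_tE=\Delta A+J$ and $[D_0,D]=iE$. Hence
\begin{align*}
\tfrac12\tfrac d{dt}\left(\|IE\|_2^2+\|\nabla IA\|_2^2\right)&=\langle E,I^2J\rangle,\\
\tfrac12\tfrac d{dt}\|I\pi\|_2^2&=\langle I\pi,D_0I\pi\rangle,\\
\tfrac12\tfrac d{dt}\|D\psi\|_2^2&=-\langle D^2\psi,D_0\psi\rangle-\langle E,\Im(\psi\overline{D\psi})\rangle.
\end{align*}
Add these identities and insert \eqref{psi-eq}. The two terms $\langle I\pi,D^2\psi\rangle$ cancel, and the rest are those listed.
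\end{proof}

The terms $\mathcal N$ and $\mathcal C$ are trilinear. Let the potential have frequency $\xi_0$ with dyadic size $M$. Let the two scalar factors have frequencies $\xi_1,\xi_2$ with dyadic sizes $K_1,K_2$, where $\xi_2$ belongs to the left entry of the inner product in the commutator terms. Put $K:=\max(M,K_1,K_2)$. The operators $I$ contribute the symbol
$$\sigma_1:=m(\xi_0)^2-m(\xi_1)m(\xi_2)$$
to the terms containing $S$, and the symbol
$$\sigma_2:=m(\xi_2)(m(\xi_2)-m(\xi_1))$$
to the commutator terms. Both vanish unless $K\geq N$. We claim that
\begin{equation}\label{symbols}
\sigma_1\text{ has size }c_M^{-1},\qquad
\sigma_2\text{ has size }\min\Big(\frac MK,\frac M{c_MK_2}\Big).
\end{equation}
The first assertion holds because $\max(K_1,K_2)\gtrsim M$. If $M\sim K$, then $\sigma_2$ has size $c_{K_2}^{-1}$, which suffices because $K/c_K$ is increasing. If $M\ll K$, we write
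$$\sigma_2=m(\xi_0+\xi_1)\int_0^1\xi_0\cdot\nabla m(\xi_1+r\xi_0)\,dr,$$
which has size $c_K^{-2}M/K$.

We shall prove that
\begin{equation}\label{easy}
\int_\I|\mathcal Q|+|\mathcal C|\ dt\lesssim N^{-1+}
\end{equation}
for every $\I\subset[0,T]$ of length at most $2$, and that
\begin{equation}\label{hard}
\Big|\int_0^T\mathcal N\ dt\Big|\lesssim\langle T\rangle^{1/2}N^{-1/2+}.
\end{equation}
Since $T\leq N$, these two bounds imply \eqref{acl-1}.

\section{The cubic commutators}\label{cubic-sec}

Here we prove \eqref{easy} for $\mathcal Q$. In its first two terms, decompose the cubic expression dyadically. A piece vanishes unless its largest frequency $K$ obeys $K\gtrsim N$, and then it is $O(K^{-1+}c_K^3)$ in $L^1_tL^2_x$ by \eqref{p3}. It is paired with frequencies $O(K)$ of $E$ or $I\pi$, which are $O(c_K)$ in $L^\infty_tL^2_x$. The total is $O(N^{-1+})$ by \eqref{sum}.

In the third term, $[I,A_{0,M}]\phi_{K_1}$ vanishes unless $K:=\max(M,K_1)\gtrsim N$, and
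\begin{equation}\label{a0phi}
\|[I,A_{0,M}]\phi_{K_1}\|_{L^2_{t,x}}\lesssim K^{-1}c_K.
\end{equation}
Indeed, if $K_1\geq M$ we place $A_{0,M}$ in $L^2_tL^\infty_x$. If $K_1<M$ we place it in $L^2_{t,x}$ and use \eqref{fg2}, obtaining $K^{-3/2+}c_K^3\lesssim K^{-1}c_K$. By \eqref{p2} and \eqref{p4}, the frequencies $O(K)$ of $2iA\cdot\nabla\psi-|A|^2\psi$ are $O(K^{0+}c_K^2)$ in $L^2_{t,x}$. The sum is again $O(N^{-1+})$.

We can also prove \eqref{acl-2} at this point. By \eqref{psi-eq},
$$\tfrac d{dt}\|\psi\|_2\leq\|D_0\psi\|_2\leq\|I\pi\|_2+\|[I,A_0]\phi\|_2.$$
By \eqref{a0phi}, the right-hand side has integral $O(1)$ over each unit interval.

\section{The Coulomb commutators}\label{coulomb-sec}

Next we prove \eqref{easy} for $\mathcal C$. By \eqref{symbols}, each dyadic piece of $\mathcal C$ is an average of terms
\begin{equation}\label{coul}
M\int_{\R^3}A_{0,M}f_{K_1}g_{K_2}\ dx,\qquad\max(K_1,K_2)\sim K\geq N,
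\end{equation}
where $f_{K_1}$ and $g_{K_2}$ obey \eqref{fg}. In the first term of $\mathcal C$, the factor $M$ comes from $\nabla A_0$. In the second term we take $f_{K_1}=K_1^{-1}\pi_{K_1}$, and in the third we take $g_{K_2}=K_2^{-1}\Delta\overline{\phi_{K_2}}$. For these two terms we use that $\sigma_2$ has size $M/K$.

For $M\geq2$ we have
$$A_{0,M}=-\Delta^{-1}P_M\sum_{K_1',K_2'}\Im(\phi_{K_1'}\overline{\pi_{K_2'}}).$$
Let $A_{0,M}^\flat$ be the part with $K':=\max(K_1',K_2')\ll N$, and let $A_{0,M}^\sharp$ be the rest. For $M=1$, put $A_{0,1}^\flat:=A_{0,\low}$ and $A_{0,1}^\sharp:=0$.

By \eqref{p1} and \eqref{sum},
$$\|A_{0,M}^\sharp\|_{L^2_{t,x}}\lesssim M^{-3/2+}N^{-1/2+}.$$
A second application of \eqref{p1} bounds its contribution to the $L^1_t$ norm of \eqref{coul} by $N^{-1/2+}K^{-1/2+}c_K^2$.

The part $A_{0,M}^\flat$ vanishes unless $M\ll N$. In that case $K_1\sim K_2\sim K$, so $f_{K_1}g_{K_2}$ is $O(K^{-1}c_K^2)$ in $L^\infty_tL^1_x$. For $K'\ll N$ we have
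$$\|P_M(\phi_{K_1'}\overline{\pi_{K_2'}})\|_{L^1_tL^\infty_x}\lesssim M^{1+}.$$
This follows from \eqref{fg2} if $K'\sim M$, and from \eqref{z2} and \eqref{fg} if $K'\gg M$. Hence $\|A_{0,M}^\flat\|_{L^1_tL^\infty_x}\lesssim M^{-1}N^{0+}$, and by \eqref{p5} this holds for $M=1$ too. The contribution of $A_{0,M}^\flat$ is therefore $O(K^{-1+}c_K^2)$.

Both contributions sum to $O(N^{-1+})$ by \eqref{sum}.

\section{The null form commutator}\label{null-sec}

It remains to prove \eqref{hard}. By \eqref{symbols}, each dyadic piece of $\mathcal N$ is an average of terms
$$\frac1{c_M}\int(\partial_tA_M\cdot\nabla\phi_{K_1})\overline{\phi_{K_2}}\ dx,\qquad
\frac M{c_MK_2}\int(A_M\cdot\nabla\phi_{K_1})\overline{\pi_{K_2}}\ dx$$
and their conjugates, with $K\geq N$. The derivative may be placed on either scalar factor, so it costs $\min(K_1,K_2)$.

If one of $M,K_1,K_2$ equals $1$, we place that factor in $L^\infty_x$ and the other two in $L^2_x$. In every case this gives $O(K^{-1}c_K^2)$ at each time. The total contribution of these terms is $O(TN^{-1+})$, which is acceptable.

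So let $M,K_1,K_2\geq2$. By a \emph{wave} of frequency $K_j$ we mean a spatial translate of $u_{K_j}^\pm$ or of its conjugate. For waves $v,w$ of frequencies $K_1,K_2$, put
$$B(v,w):=\frac1{K_1K_2}\tilde P_M\P(w\nabla v).$$
Express all the fields in terms of half-waves, and note that $a_M^-=\overline{a_M^+}$. By \eqref{sum}, the estimate \eqref{hard} then reduces to the following.

\begin{proposition}[Long-time null form estimate]\label{key}
Let $a:=a_M^+$ and $B:=B(v,w)$, and suppose that $K\geq N$. Then
$$\Big|\int_0^T(a,B)\ dt\Big|\lesssim c_M\langle T\rangle^{1/2}K^{-1/2+}c_K^2.$$
\end{proposition}

We begin with some bounds that hold for all $M,K_1,K_2\geq2$, with no lower bound on $K$. Let $\I\subset[0,T]$ have length at most $2$. From \eqref{t1}, \eqref{waves} and the identity $\P(w\nabla v)=-\P(v\nabla w)$, we get
\begin{equation}\label{b-est}
\|B\|_{X^{-b'}(\I)}\lesssim K^{-1/2+}c_K^2,\qquad\|B\|_{L^\infty_tL^1_x}\lesssim K^{-1}c_K^2.
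\end{equation}

The source in the Maxwell equation is built from expressions of the same kind. Indeed, $(\partial_t-i|\nabla|)a=F:=P_M\P J$, and
\begin{equation}\label{source}
F=F_0+\sum_{K_1',K_2'\geq2}F_{K_1',K_2'},\qquad\|F_0\|_{L^1_tL^2_x(\I)}\lesssim M^{-1+}c_M^3.
\end{equation}
Here $F_{K_1',K_2'}$ is an average of terms $B(v',w')$, with waves $v',w'$ of frequencies $K_1',K_2'$. The remainder $F_0$ consists of the cubic term, which is estimated by \eqref{p3}, and the quadratic terms with a low factor. In the latter we move the derivative onto the low factor and use \eqref{fg}. We write $K'$ and $\mu'$ for the largest and smallest of $M,K_1',K_2'$.

Let $\vartheta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $1\leq k\leq n:=\lfloor T\rfloor-1$, put
$$\chi_k(t):=\vartheta(t-k)-\vartheta(t-k-1),\qquad q_k(B):=\int\chi_k(t)e^{-it|\nabla|}B(t)\ dt.$$
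The function $\chi_k$ is supported in $\I_k:=[k-1,k+1]\subset[0,T]$. The next lemma is the source of our improvement.

\begin{lemma}[Square root cancellation]\label{sqrt}
Let $M,K_1,K_2\geq2$ be arbitrary. For every set $\mathcal S$ of consecutive integers in $[1,n]$,
$$\Big\|\sum_{k\in\mathcal S}q_k(B)\Big\|_2\lesssim|\mathcal S|^{1/2}M^{1/2}K^{-1+}c_K^2N^{0+}.$$
\end{lemma}

\begin{proof}
By duality it suffices to pair the sum with a divergence-free $h$ of frequency $M$ with $\|h\|_2\leq1$, after absorbing $\tilde P_M\P$ into $h$. Let $z:=\overline{e^{it|\nabla|}h}$. Choose a Schwartz function $\zeta$ with no zeros in $[-1,1]$ and with Fourier support in $[-1,1]$, and put $\zeta_k:=\zeta(\cdot-k)$. Then $\zeta_kz$ has modulation $O(1)$, and the $k$-th term of the pairing is
$$\T\big(\zeta_kz,\ \chi_k\zeta_k^{-1}v,\ w\big).$$
Here we may replace $v$ and $w$ by their extensions from $\I_k$. By \eqref{t3} and \eqref{waves}, this term is at most
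$$CK^{-1}\mu^{-1/2}c_K^2\|\zeta_kz\|_{L^2_tZ_\mu}.$$

The weight $\sum_{k\in\mathcal S}|\zeta_k(t)|^2$ is bounded, and it decays rapidly in the distance from $t$ to $\mathcal S$. Cover $\R$ by intervals of length $|\mathcal S|$ and apply \eqref{str1} on each of them. This gives
$$\sum_{k\in\mathcal S}\|\zeta_kz\|_{L^2_tZ_\mu}^2\lesssim\mu M\log(2+\mu|\mathcal S|).$$
Since $|\mathcal S|\leq N$, the claim follows from Cauchy-Schwarz in $k$.
\end{proof}

We also need a discrete version of Young's estimate \cite{young} at its endpoint.

\begin{lemma}[Summation lemma]\label{young}
Let $p_k,q_k$ for $1\leq k\leq n$ be vectors in a Hilbert space. Suppose that $\|p_1\|\leq\alpha$, that $\|p_k-p_l\|\leq\beta|k-l|^{1/2}$ for all $k,l$, and that $\|\sum_{k\in\mathcal S}q_k\|\leq\gamma|\mathcal S|^{1/2}$ for every set $\mathcal S$ of consecutive indices. Then
$$\Big|\sum_{k=1}^n(p_k,q_k)\Big|\lesssim\alpha\gamma n^{1/2}+\beta\gamma n\log(2+n).$$
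\end{lemma}

\begin{proof}
Let $k(j):=1+2^j\lfloor(k-1)/2^j\rfloor$. Then
$$p_k=p_1+\sum_{j\geq0:\,2^j<n}\big(p_{k(j)}-p_{k(j+1)}\big).$$
The first term contributes at most $\alpha\gamma n^{1/2}$. The $j$-th difference has norm at most $\beta2^{j/2}$, and it is constant on each of $O(n/2^j)$ blocks of at most $2^j$ consecutive indices. So each $j$ contributes $O(\beta\gamma n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We shall use repeatedly that
\begin{equation}\label{room}
K^{-1/2}c_K^2\lesssim N^{-1/2}\leq T^{-1/2}.
\end{equation}

\textbf{Step 1: The ends of the interval.}
The function $1_{[0,T]}-\sum_k\chi_k$ is a sum of at most two terms. Each is a smooth function multiplied by the indicator of an interval of length at most $2$, so each acts boundedly on $X^{b'}$. By \eqref{b-est} and \eqref{waves}, these terms contribute $O(c_MK^{-1/2+}c_K^2)$. We may thus assume $T\geq2$, and estimate $\sum_k\int\chi_k(a,B)\,dt$.

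\textbf{Step 2: Freezing the profile.}
The profile $p(t):=e^{-it|\nabla|}a(t)$ obeys $p'=e^{-it|\nabla|}F$. Define its local averages
$$p_k:=\int\vartheta'(t-k)p(t)\,dt.$$
Then $\|p_k\|_2\lesssim c_M$. Integration by parts gives
$$p_{k+1}-p_k=q_k(F),\qquad p(t)-p_k=\int\big(\vartheta(t'-k)-1_{t'>t}\big)p'(t')\,dt'.$$
Consequently
$$\int\chi_k(a,B)\,dt=(p_k,q_k(B))+\Lambda_k(F,B),$$
where
\begin{align*}
\Lambda_k(F,B)&:=\iint\Gamma_k(t,t')\big(e^{i(t-t')|\nabla|}F(t'),B(t)\big)\,dt'dt,\\
\Gamma_k(t,t')&:=\chi_k(t)\big(\vartheta(t'-k)-1_{t'>t}\big).
\end{align*}
The kernel $\Gamma_k$ is bounded by $1$ and is supported in $\I_k\times\I_k$.

\textbf{Step 3: The interaction of different intervals.}
Apply Lemma \ref{sqrt} to each $F_{K_1',K_2'}$ in \eqref{source}, and sum over $K'\gtrsim M$. We obtain
$$\|p_k-p_l\|_2\lesssim|k-l|^{1/2}M^{-1/2+}c_M^2N^{0+}+|k-l|M^{-1+}c_M^3.$$
The left-hand side is also $O(c_M)$. So we may replace the last term by its geometric mean with $c_M$, which gives
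$$\|p_k-p_l\|_2\lesssim|k-l|^{1/2}M^{-1/2+}c_M^2N^{0+}.$$
Now apply Lemma \ref{sqrt} to $B$, and then Lemma \ref{young}. Since $M,N,T\leq K$, we find
\begin{align*}
\Big|\sum_k(p_k,q_k(B))\Big|&\lesssim\big(c_MT^{1/2}+TM^{-1/2}c_M^2\big)M^{1/2}K^{-1+}c_K^2\\
&\lesssim c_M\big(T^{1/2}+TK^{-1/2}c_K\big)K^{-1/2+}c_K^2.
\end{align*}
This is acceptable by \eqref{room}.

\textbf{Step 4: The interaction of an interval with itself.}
Since $n\leq T\leq T^{1/2}N^{1/2}$, it remains to prove that
\begin{equation}\label{near}
|\Lambda_k(F,B)|\lesssim c_MN^{-1/2}K^{-1/2+}c_K^2.
\end{equation}
By \eqref{room}, any bound of the form $O(c_MK^{-1+}c_K^4)$ is sufficient.

We first treat $F_0$. By Minkowski's inequality, \eqref{str1} and \eqref{source}, the function $\int\Gamma_k(t,t')e^{i(t-t')|\nabla|}F_0(t')\,dt'$ is $O(M^{0+}c_M^3)$ in $L^2_tL^\infty_x$. Pairing this with the $L^\infty_tL^1_x$ bound in \eqref{b-est} gives $O(c_MK^{-1+}c_K^4)$.

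Next let $B':=B(v',w')$ be one of the terms in \eqref{source}. We replace all four waves by their extensions from $\I_k$. Each derivative $(\partial_t+\partial_{t'})^j\Gamma_k$ is bounded, and its $t'$-derivative is a finite measure. So the Fourier transform of $\Gamma_k$ at $(\lambda,-\lambda')$ is $O(\langle\lambda'\rangle^{-1}\langle\lambda-\lambda'\rangle^{-3})$. Hence
\begin{equation}\label{fourier}
|\Lambda_k(B',B)|\lesssim\int\frac{|\widetilde{B'}(\tau',\xi)|\,|\tilde B(\tau,\xi)|}{\langle\tau'-|\xi|\rangle^{1/2}\langle\tau-|\xi|\rangle^{1/2}\langle\tau-\tau'\rangle^2}\ d\tau d\tau'd\xi.
\end{equation}
There are two cases.

\emph{Case 4.a: $K'\gtrsim N$.} By Schur's test, \eqref{fourier} is at most $C\|B'\|_{X^{-1/2}}\|B\|_{X^{-1/2}}$. By \eqref{b-est}, this is
$$O\big((K')^{-1/2+}c_{K'}^2K^{-1/2+}c_K^2\big).$$
Summing over $K'\gtrsim N$ with \eqref{sum} gives \eqref{near}.

\emph{Case 4.b: $K'\ll N$.} Now $M\ll N$, so $K_1\sim K_2\sim K$ and $\mu=M$. Let $L_v(\tau,\xi)$ denote the modulation weight of $v$, and define $V$ by
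$$\tilde V:=\min(M,L_v)^{1/2}|\tilde v|.$$
Define $W,V',W'$ from $w,v',w'$ in the same way. Since $\min(M,L)^{1/2}L^b\leq M^\eps L$, the $X^1$ bounds in \eqref{waves} give
\begin{equation}\label{VW}
\|V\|_{X^b}+\|W\|_{X^b}\lesssim K^{0+}c_K^2,\qquad\|V'\|_{X^b}+\|W'\|_{X^b}\lesssim N^{0+}.
\end{equation}

By the first claim of Lemma \ref{angle}, the symbol of $B$ is $O(\theta/K)$, where $\theta=\min(1,L/\mu)^{1/2}$ and $L$ is the largest of $\langle\tau-|\xi|\rangle$, $L_v$ and $L_w$. Since $\mu\leq M$,
$$\theta\leq\mu^{-1/2}\langle\tau-|\xi|\rangle^{1/2}\min(M,L_v)^{1/2}\min(M,L_w)^{1/2}.$$
The same holds for $B'$, with $K',\mu'$ in place of $K,\mu$. Thus we have the pointwise bounds
$$\frac{|\tilde B|}{\langle\tau-|\xi|\rangle^{1/2}}\lesssim\frac{\widetilde{VW}}{KM^{1/2}},\qquad
\frac{|\widetilde{B'}|}{\langle\tau-|\xi|\rangle^{1/2}}\lesssim\frac{(\tilde P_M(V'W'))^\sim}{K'(\mu')^{1/2}}.$$
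The function $\langle\tau\rangle^{-2}$ has a bounded inverse Fourier transform. So by Plancherel's theorem and H\"older's inequality, \eqref{fourier} is at most
$$\frac C{KK'(M\mu')^{1/2}}\|V\|_{L^\infty_tL^2_x}\|W\|_{L^\infty_tL^2_x}\|\tilde P_M(V'W')\|_{L^1_tL^\infty_x}.$$

We claim that the last norm is $O(\mu'K'N^{0+})$. If $K'\gg M$, then $\mu'=M$, and the claim follows from \eqref{z2}, \eqref{str2} and \eqref{VW}. If $K'\sim M$, we place both factors in $L^2_tL^\infty_x$ and note that $K_1'K_2'\sim\mu'K'$. Therefore
$$|\Lambda_k(B',B)|\lesssim(\mu'/M)^{1/2}K^{-1+}c_K^4\lesssim K^{-1+}c_K^4.$$
There are $O(\log^2N)$ choices of $K_1',K_2'$ in this case, so \eqref{near} follows.
\end{proof}

This proves \eqref{hard}, and with it Proposition \ref{acl} and Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

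\bibitem{cuccagna} S. Cuccagna, \emph{On the local existence for the Maxwell-Klein-Gordon system in $\R^{3+1}$}, Comm. Partial Differential Equations \textbf{24} (1999), 851--867.

\bibitem{dodson} B. Dodson, \emph{Global well-posedness for the defocusing, cubic, nonlinear wave equation in three dimensions for radial initial data in $\dot H^s\times\dot H^{s-1}$, $s>1/2$}, arXiv:1506.06239.

\bibitem{em} D. Eardley, V. Moncrief, \emph{The global existence of Yang-Mills-Higgs fields in 4-dimensional Minkowski space I, II}, Comm. Math. Phys. \textbf{83} (1982), 171--212.

\bibitem{gavrus} C. Gavrus, \emph{The gauge-invariant I-method for Yang-Mills}, arXiv:2208.01503.

\bibitem{krt} M. Keel, T. Roy, T. Tao, \emph{Global well-posedness of the Maxwell-Klein-Gordon equation below the energy norm}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 573--621; arXiv:0910.1850.

\bibitem{km} S. Klainerman, M. Machedon, \emph{On the Maxwell-Klein-Gordon equation with finite energy}, Duke Math. J. \textbf{74} (1994), 19--44.

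\bibitem{kt} S. Klainerman, D. Tataru, \emph{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. \textbf{12} (1999), 93--116.

\bibitem{kst} J. Krieger, J. Sterbenz, D. Tataru, \emph{Global well-posedness for the Maxwell-Klein-Gordon equation in $4+1$ dimensions: small energy}, Duke Math. J. \textbf{164} (2015), 973--1040.

\bibitem{ms} M. Machedon, J. Sterbenz, \emph{Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. \textbf{17} (2004), 297--359.

\bibitem{pecher} H. Pecher, \emph{Unconditional well-posedness below energy norm for the Maxwell-Klein-Gordon system}, arXiv:1710.11399.

\bibitem{roy} T. Roy, \emph{Adapted linear-nonlinear decomposition and global well-posedness for solutions to the defocusing cubic wave equation on $\R^3$}, arXiv:0710.1115.

\bibitem{sz} Q. Su, Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>1/2$}, arXiv:2609.24830.

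\bibitem{tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, Amer. Math. Soc., 2006.

\bibitem{young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
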